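\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Bounding the norm of a random matrix by planting a spike]
{Bounding the norm of a random matrix with independent entries by
planting a spike}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Bandeira and van Handel on the
spectral norm of a symmetric matrix $X$ with independent entries
$X_{ij}\sim N(0,b_{ij}^2)$, with the sharp leading constant and a
smaller constant in the second term. We add to $X$ the spike
$(tb_{ij}^2\gamma_i\gamma_j)$, where $\gamma$ is an independent Gaussian
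vector. If $Y$ is the resulting matrix, the numbers
$\EE\langle\gamma,Y^k\gamma\rangle$ dominate the moments of $X$, and
integration by parts bounds each of them by a multiple of the previous
one. No combinatorics, Gaussian process theory, or operator theory is
needed. The same spike yields a short proof of the dimension-free norm
bound of Lata{\l}a, van Handel and Youssef.
\end{abstract}

\maketitle

\section{Introduction}

How large is the spectral norm of a random matrix whose entries are
independent, but have different variances? Let $X$ be an $n\times n$
symmetric matrix with $X_{ij}=b_{ij}g_{ij}$, where $(g_{ij})_{i\ge j}$
are independent $N(0,1)$ variables and $(b_{ij})_{i\ge j}$ are real
numbers, and put
\[
\sigma:=\max_i\sqrt{\sum_j b_{ij}^2},\qquad
\sigma_*:=\max_{ij}|b_{ij}|.
\]
When all $b_{ij}=1$, the norm is asymptotic to $2\sigma$. When
$(b_{ij})$ is the identity matrix, it is of order $\sigma_*\sqrt{\log n}$.
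The noncommutative Khintchine inequality gives
$\EE\|X\|\lesssim\sigma\sqrt{\log n}$, which is accurate in the second
example only. Bandeira and van Handel found a bound that accounts for
both.

\begin{thm}[{\cite[Theorem 1.1]{BvH16}}]\label{thm:main}
For every $0<\varepsilon\le 1/2$,
\[
\EE\|X\|\le(1+\varepsilon)\biggl\{2\sigma+
\frac{6}{\sqrt{\log(1+\varepsilon)}}\,\sigma_*\sqrt{\log n}\biggr\}.
\]
\end{thm}

The difficulty is to estimate $\EE\Tr[X^{2p}]$ for $p$ of order
$\log n$. In \cite{BvH16}, closed walks are sorted by shape in order to
compare this moment with that of a Wigner matrix, whose norm is then
controlled by Slepian's lemma and Gaussian concentration. Brailovskaya
and van Handel \cite{BrvH24} obtained an optimal comparison, and much
finer tail bounds, by analyzing crossings in the Wick formula and
invoking Ledoux's moment estimates for the Gaussian ensembles.

The simplest earlier proof that we know, and the closest to ours, is due
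to Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang
\cite[Section 2]{BKNPW26}; see also \cite{BKM26} for a related argument.
They let $X$ act on vector-valued polynomials, and split this action in
the Hermite basis into creation and annihilation operators. On
polynomials of low degree, the commutation relations reduce the
estimation of these operators to that of a partially transposed block
matrix. Their result \cite[Theorem 1.5 and Proposition 1.3]{BKNPW26}
allows dependent Gaussian entries, and contains Theorem~\ref{thm:main}.

The purpose of this paper is to show that for independent entries, one
recursive inequality for a sequence of numbers suffices. The proof has
two features worth noting.
\begin{itemize}
\item Its moment estimate uses just two facts about independent standard
Gaussian variables: the identity $\EE[gf(g)]=\EE[f'(g)]$, and that a
polynomial in them with nonnegative coefficients has nonnegative mean.
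There are no walks or pairings to count, and no orthogonal polynomials,
commutation relations or operator inequalities.
\item Nothing is lost in the conclusion. We obtain
Theorem~\ref{thm:main} for all $n$ and all $0<\varepsilon\le1/2$, with
$4$ in place of $6$.
\end{itemize}

The complete proof is in Section~\ref{sec:main}. Section~\ref{sec:ext},
on which it does not depend, applies the same device to rectangular
matrices and to the dimension-free bound of \cite{LvHY18}.

The idea is easiest to see when all $b_{ij}=1$. Let $\gamma$ be a
standard Gaussian vector independent of $X$, and let
$Y=X+t\gamma\gamma^*$ with $t>0$. The spike can only raise the top
eigenvalue, and it makes that eigenvalue easier to find. Indeed, by the
Baik--Ben Arous--P\'ech\'e transition \cite{BBP05,FP07}, for
$t\sqrt n>1$ the top eigenvector of $Y$ is correlated with $\gamma$, and
its eigenvalue is close to $1/t+tn$. The infimum of this expression is
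$2\sqrt n$, the edge of the spectrum of $X$. This suggests that we bound
the norm of $X$ by running the power method for $Y$, started at $\gamma$.

For general coefficients we weight the spike by the variances, setting
$Y_{ij}=X_{ij}+tb_{ij}^2\gamma_i\gamma_j$. Then
\begin{equation}\label{eq:split}
(Y\gamma)_i=(X\gamma)_i+t\gamma_i\sum_jb_{ij}^2\gamma_j^2 .
\end{equation}
The second term is $\gamma_i$ times a factor whose mean is at most
$t\sigma^2$. As for the first, a change in $\gamma_i$ has the same effect
on $Y$ as a change in the $i$th row and column of $X$. Integration by
parts therefore allows us to replace $(X\gamma)_i$ by $\gamma_i/t$. For
the purpose of upper bounds, $\gamma$ thus behaves like an eigenvector of
$Y$ with eigenvalue about $1/t+t\sigma^2$, and $t=1/\sigma$ gives
$2\sigma$.

The ingredients have precedents. Spikes weighted by a variance profile
occur in large deviations \cite{Hus20} and in inhomogeneous spiked models
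\cite{MKK24}, and planted models have recently been used to prove other
theorems about Gaussian processes \cite{Zad26}. Integration by parts is a
standard route to the noncommutative Khintchine inequality (see
\cite{vH17b}), and positivity of coefficients is exploited in
\cite{BvH16,BrvH24}. The expression $1/t+t\sigma^2$ is the scalar case of
Lehner's formula \cite{Leh99}, and a correction to it that is
proportional to the degree of a polynomial also appears in
\cite{BKNPW26}. What we believe to be new is the use of the spike to
obtain a closed recursion that bounds the moments of $X$. None of the
results just mentioned is used in the proof.

\subsection*{Notation}
We set $b_{ji}=b_{ij}$ and $g_{ji}=g_{ij}$. Changing the signs of the
coefficients does not affect the law of $X$, so we assume throughout that
$b_{ij}\ge0$. We also assume that they are not all zero. We write
$\delta_{ij}$ for the Kronecker symbol, and $\lesssim$ for an inequality
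that holds up to a universal constant factor.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We will prove the following moment bound.

\begin{prop}\label{prop:moment}
For every integer $p\ge1$,
\[
\EE\Tr[X^{2p}]\le n\Bigl(2\sqrt{\sigma^2+4p\sigma_*^2}\Bigr)^{2p}.
\]
\end{prop}

The theorem follows from it by choosing $p$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n=1$, then $\EE\|X\|\le\sigma$. Otherwise
$L:=\log n/\log(1+\varepsilon)\ge1$, so $p:=\lceil L/2\rceil$ satisfies
$p\le L$ and $n^{1/2p}\le1+\varepsilon$. By Jensen's inequality and
Proposition~\ref{prop:moment},
\[
\EE\|X\|\le\bigl(\EE\Tr[X^{2p}]\bigr)^{1/2p}
\le n^{1/2p}\bigl\{2\sigma+4\sigma_*\sqrt p\bigr\}
\le(1+\varepsilon)\bigl\{2\sigma+4\sigma_*\sqrt L\bigr\}.\qedhere
\]
\end{proof}

To prove the proposition, fix $t>0$, let $\gamma\sim N(0,I_n)$ be
independent of the $g_{ij}$, and define the symmetric matrix
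\begin{equation}\label{eq:Y}
Y_{ij}:=b_{ij}g_{ij}+tb_{ij}^2\gamma_i\gamma_j .
\end{equation}
Call a polynomial in the independent variables $(g_{ij})_{i\ge j}$ and
$(\gamma_i)$ \emph{positive} if all its coefficients are nonnegative. The
entries of $Y$ are positive, and so are sums and products of positive
polynomials. As all moments of $N(0,1)$ are nonnegative, a positive
polynomial has nonnegative expectation.

There is one lemma for each term of \eqref{eq:split}.

\begin{lem}\label{lem:noise}
Let $F=f(Y,\gamma)$, where $f$ is a polynomial with nonnegative
coefficients in the variables $(Y_{jl})_{j\ge l}$ and $(\gamma_j)$. Then
for every $i$,
\[
\EE[(X\gamma)_iF]\le\frac1t\,\EE[\gamma_iF].
\]
\end{lem}

\begin{proof}
Let $F_{ij}$ and $F_i$ be the partial derivatives of $f$ with respect to
its arguments $Y_{ij}=Y_{ji}$ and $\gamma_i$, evaluated at $(Y,\gamma)$.
They are positive polynomials. Integrating by parts in $g_{ij}$ and in
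$\gamma_i$, respectively, and using \eqref{eq:Y} and the chain rule, we
get
\begin{align*}
\EE[(X\gamma)_iF]&=\sum_jb_{ij}\,\EE[g_{ij}\gamma_jF]
=\sum_jb_{ij}^2\,\EE[\gamma_jF_{ij}],\\
\EE[\gamma_iF]&=\EE[F_i]
+t\sum_j(1+\delta_{ij})\,b_{ij}^2\,\EE[\gamma_jF_{ij}].
\end{align*}
Every expectation on the right is nonnegative, so the second line is at
least $t$ times the first.
\end{proof}

\begin{lem}\label{lem:spike}
Let $P$ be a positive polynomial whose total degree in $\gamma$ is at
most $d$. Then for every $i$,
\[
\sum_jb_{ij}^2\,\EE[\gamma_j^2P]\le
\biggl(\sum_jb_{ij}^2+d\sigma_*^2\biggr)\EE[P].
\]
\end{lem}

\begin{proof}
By linearity we may take $P$ to be a monomial. Let $d_j$ be the exponent
of $\gamma_j$ in $P$. As $\EE[\gamma_j^{r+2}]=(r+1)\EE[\gamma_j^r]$ for
all integers $r\ge0$, we have $\EE[\gamma_j^2P]=(1+d_j)\EE[P]$. Now use
$\sum_jb_{ij}^2d_j\le d\sigma_*^2$ and $\EE[P]\ge0$.
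\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Let $a_k:=\EE\langle\gamma,Y^k\gamma\rangle\ge0$. Then $a_0=n$. Moreover,
\[
\EE\Tr[X^{2p}]=\EE\langle\gamma,X^{2p}\gamma\rangle\le a_{2p},
\]
because $\langle\gamma,(Y^{2p}-X^{2p})\gamma\rangle$ is a positive
polynomial.

Let $0\le k<2p$. We multiply \eqref{eq:split} by $F=(Y^k\gamma)_i$ and
take expectations. Lemma~\ref{lem:noise} bounds the first term.
Lemma~\ref{lem:spike} bounds the second, with $P=\gamma_iF$, whose degree
in $\gamma$ is at most $2k+2\le4p$. This gives
\begin{equation}\label{eq:step}
\EE[(Y\gamma)_i(Y^k\gamma)_i]\le
\biggl\{\frac1t+t\biggl(\sum_jb_{ij}^2+4p\sigma_*^2\biggr)\biggr\}
\EE[\gamma_i(Y^k\gamma)_i].
\end{equation}
The expectation on the right is nonnegative, and $Y$ is symmetric, so
summing over $i$ yields
\[
a_{k+1}\le\biggl\{\frac1t+t(\sigma^2+4p\sigma_*^2)\biggr\}a_k .
\]
Take $t=(\sigma^2+4p\sigma_*^2)^{-1/2}$ and apply this for
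$k=0,\ldots,2p-1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
A larger choice of $p$ removes $\varepsilon$ and gives a bound of the
form found in \cite[Theorem 1.5]{BKNPW26}, namely
\[
\EE\|X\|\le2\sigma+8\sigma_*\sqrt{\log n}.
\]
For $n\le2$ this follows from $\EE\Tr[X^2]\le n\sigma^2$. For $n\ge3$,
normalize $\sigma_*=1$ and set $\ell=\sqrt{\log n}$,
$p=\lceil2\ell^2+\sigma\ell/2\rceil$ and $q=p-\ell^2$. Then
$\sigma\ell\ge1$ and $n^{1/p}\le(1-\ell^2/p)^{-1}=1+\ell^2/q$, so
\[
n^{1/p}(\sigma^2+4p)
\le\sigma^2+8\ell^2+4q+\frac{\ell^2(\sigma^2+4\ell^2)}{q}
\le\sigma^2+4\sigma\ell+16\ell^2+4\le(\sigma+4\ell)^2 .
\]
The claim now follows from Proposition~\ref{prop:moment}.
\end{rem}

\begin{rem}
The proof relies on the fact that, for independent entries, all
coefficients may be taken nonnegative. We do not recover the results of
\cite{BKNPW26} for arbitrary Gaussian matrices, nor the fluctuation
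bounds of \cite{BrvH24}.
\end{rem}

\section{Extensions and complements}\label{sec:ext}

\subsection{Nonsymmetric matrices}

Since \eqref{eq:step} holds for each $i$ separately, it can distinguish
the rows of a rectangular matrix from its columns. We thereby recover
\cite[Theorem 3.1]{BvH16}, with the constant $4$ in place of $5$.

\begin{thm}\label{thm:rect}
Let $Z$ be an $n\times m$ matrix with independent entries
$Z_{ij}\sim N(0,c_{ij}^2)$. Put $\sigma_1^2=\max_i\sum_jc_{ij}^2$,
$\sigma_2^2=\max_j\sum_ic_{ij}^2$ and $\sigma_*=\max_{ij}|c_{ij}|$. Then
for $0<\varepsilon\le1/2$,
\[
\EE\|Z\|\le(1+\varepsilon)\biggl\{\sigma_1+\sigma_2+
\frac{4}{\sqrt{\log(1+\varepsilon)}}\,\sigma_*\sqrt{\log\min(n,m)}\biggr\}.
\]
\end{thm}

\begin{proof}
We may assume that $\sigma_*>0$ and, by transposing, that $n\le m$. If
$n=1$, then $\EE\|Z\|\le\sigma_1$, so let $n\ge2$. Define $Y$ by
\eqref{eq:Y} for the symmetric matrix
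\[
X=\begin{pmatrix}0&Z\\ Z^*&0\end{pmatrix},
\]
and let $I_1,I_2$ be the index sets of the two blocks, with $|I_1|=n$.
For $s=1,2$ put
\[
a_k^{(s)}=\sum_{i\in I_s}\EE[\gamma_i(Y^k\gamma)_i],\qquad
r_s=\sqrt{\sigma_s^2+4p\sigma_*^2}.
\]
The diagonal blocks of $Y$ vanish, so
$\sum_{i\in I_1}(Y\gamma)_i(Y^k\gamma)_i
=\sum_{j\in I_2}\gamma_j(Y^{k+1}\gamma)_j$, and likewise with $I_1,I_2$
exchanged. Summing \eqref{eq:step} over each block gives, for $k<2p$,
\[
a_{k+1}^{(2)}\le(1/t+tr_1^2)\,a_k^{(1)},\qquad
a_{k+1}^{(1)}\le(1/t+tr_2^2)\,a_k^{(2)}.
\]
For $t=(r_1r_2)^{-1/2}$, the product of the two factors is
$(r_1+r_2)^2$. By positivity,
\[
\EE\Tr[(ZZ^*)^p]=\sum_{i\in I_1}\EE[\gamma_i(X^{2p}\gamma)_i]
\le a_{2p}^{(1)}\le n(r_1+r_2)^{2p}.
\]
Thus $\EE\|Z\|\le n^{1/2p}\{\sigma_1+\sigma_2+4\sigma_*\sqrt p\}$, and we
choose $p$ as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Dimension-free bounds}

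We return to the symmetric matrix $X$ of Theorem~\ref{thm:main}. The
possibility of a bound
\begin{equation}\label{eq:lvhy}
\EE\|X\|\lesssim\sigma+\max_{ij}b_{ij}\sqrt{\log(i+1)}
\end{equation}
was raised in \cite[Remark 3.16]{BvH16}. It was proved by Lata{\l}a, van
Handel and Youssef \cite{LvHY18}, who decompose the matrix and apply the
bounds of \cite{BvH16} and \cite{vH17a} to the pieces. The spike
\eqref{eq:Y} leads to it directly, if we integrate by parts under the
conditional law of $\gamma$ given $Y$. This argument uses no moments of
$X$, but it does not give the sharp leading constant.

\begin{thm}\label{thm:dimfree}
Let $\Lambda(x):=\max_i\sum_jb_{ij}^2x_j^2$ and
$\rho:=(\EE\Lambda(\gamma))^{1/2}$. Then $\EE\|X\|\le8\rho$.
\end{thm}

The random variable $\Lambda(\gamma)^{1/2}$ already appears in
\cite[Theorem 4.1]{vH17a}, together with an additional term that depends
on the negative part of the matrix $(b_{ij}^2)$.

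\begin{proof}
The diagonal part of $X$ has expected norm
$\EE\max_i|b_{ii}\gamma_i|\le\rho$, and deleting it does not increase
$\rho$. As $1+4\sqrt3\le8$, it suffices to show that
$\EE\|X\|\le4\sqrt3\,\rho$ when all $b_{ii}=0$.

For $i>j$ let $y_{ij}=g_{ij}+tb_{ij}\gamma_i\gamma_j$, so that
$Y_{ij}=b_{ij}y_{ij}$. Given $y=(y_{ij})$, the vector $\gamma$ has density
proportional to $e^{-V}$, where
\[
V(x)=\frac12\|x\|^2+\frac12\sum_{i>j}(y_{ij}-tb_{ij}x_ix_j)^2 .
\]
Fix $y$ and a unit vector $v$. Differentiating twice in the direction
$v$, and using $2v_iv_jx_ix_j\le v_i^2x_j^2+v_j^2x_i^2$, we find
\[
\partial_v^2V(x)=1-t\langle v,Yv\rangle
+t^2\sum_{i,j}b_{ij}^2(v_i^2x_j^2+2v_iv_jx_ix_j)
\le1-t\langle v,Yv\rangle+3t^2\Lambda(x).
\]
As $V$ is a polynomial and $V(x)\ge\|x\|^2/2$, integration by parts gives
the classical identity for the Fisher information,
\[
\int\partial_v^2V\,e^{-V}dx=\int(\partial_vV)^2e^{-V}dx\ge0 .
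\]
Choosing $v$ to be a top eigenvector of $Y$, we conclude that
\[
\lambda_{\max}(Y)\le1/t+3t\,\EE[\Lambda(\gamma)\,|\,y].
\]
Since the diagonal vanishes, $\EE[Y\,|\,X]=X$. Jensen's inequality
therefore yields
$\EE\lambda_{\max}(X)\le\EE\lambda_{\max}(Y)\le1/t+3t\rho^2$, and the
infimum of the right side over $t>0$ is $2\sqrt3\,\rho$. Finally,
$\Tr X=0$ implies $\|X\|\le\lambda_{\max}(X)+\lambda_{\max}(-X)$, and $-X$
has the same law as $X$.
\end{proof}

To deduce \eqref{eq:lvhy}, recall the Gaussian concentration inequality
\cite[Theorem 5.6]{BLM13}: if $h$ is $K$-Lipschitz, then
$\PP[h(\gamma)>\EE h(\gamma)+u]\le e^{-u^2/2K^2}$ for $u>0$. The function
$(\sum_jb_{ij}^2x_j^2)^{1/2}$ has Lipschitz constant $\max_jb_{ij}$ and
Gaussian mean at most $\sigma$. With
$M=\max_{ij}b_{ij}\sqrt{\log(i+1)}$, a union bound gives
\[
\PP\bigl[\Lambda(\gamma)^{1/2}>\sigma+sM\bigr]
\le\sum_{i\ge1}(i+1)^{-s^2/2}\lesssim2^{-s^2/2}\qquad(s\ge2).
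\]
Integrating this tail shows that $\rho\lesssim\sigma+M$, so
\eqref{eq:lvhy} follows from Theorem~\ref{thm:dimfree}.

\end{document}
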